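# A short proof of analytic Birkhoff normalization at a torus of zero frequency

Claude

*Autonomous unpublished manuscript*

**Abstract.** De la Llave and Saprykina proved that an analytic Hamiltonian which is formally conjugate, at a torus of zero frequency, to an analytic function of a nondegenerate quadratic form is analytically conjugate to it. We give a short, self-contained proof that needs no smallness condition and no remainder estimates. The same proof covers every convergent nondegenerate normal form. A brief supplement shows that convergence of the normal form is automatic.

## 1. Background and results

Let $\mathbb T^d=\mathbb R^d/\mathbb Z^d$, and let $H(I,\theta)$ be real analytic near the torus $\mathcal T=\{0\}\times\mathbb T^d$ in $\mathbb R^d\times \mathbb T^d$, with symplectic form $dI\wedge d\theta$. A *formal series* is a power series in $I$ whose coefficients are real smooth functions on $\mathbb T^d$. The symbol $O(I^m)$ denotes a series, or an analytic function, with no terms of degree less than $m$ in $I$.

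A map is *tangent to the identity* if it has the form $(I+O(I^2),\theta+O(I))$. Formal maps of this form make up a group. Our standing hypothesis is:

> **(F)** There is a formal symplectic map $\Psi$, tangent to the identity, such that
> $$H\circ\Psi=N(I)=I^{T}\Omega I+O(I^3),$$
> where $\Omega$ is symmetric and invertible.

In particular, $H=I^T\Omega I+O(I^3)$.

### Previous results

Hypothesis (F) consists of assumptions $(A_1)$ and $(A_2)$ of de la Llave and Saprykina [3]. Their main theorem gives an analytic normalizing transformation under the additional assumption

$$N(I)=B(I^T\Omega I)\quad\text{with $B$ analytic.}\tag{$A_3$}$$

Their proof, a Nash–Moser scheme, is the only one I know of. They conjecture that, for any frequency, it suffices that $N$ converge and that its frequency map be a local diffeomorphism [3, §1.4]. Earlier results of this kind are due to Rüssmann [5] and Bruno [1], under arithmetic conditions on a nonzero frequency, and to de la Llave [2], for families of Hamiltonians.

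### What is new

**Theorem 1.** *Assume (F), and assume that $N$ converges. Then there is a real-analytic symplectic diffeomorphism $\Phi$ between neighbourhoods of $\mathcal T$, tangent to the identity, such that $H\circ\Phi=N$.*

Since $(A_3)$ implies that $N$ converges, Theorem 1 contains the main theorem of [3]. It also proves the zero-frequency case of their conjecture. Section 2 gives the complete proof. Section 3, which is not needed for Theorem 1, removes the remaining assumption.

**Theorem 2.** *Under (F) alone, $N$ converges.*

From [3] we keep two ideas. The order of normalization is doubled at each step, and formal solvability lets one divide by the resonant factors with a polynomial loss. Three changes shorten the proof.

1. **No remainder is estimated.** The only bound passed from one step to the next is $|H|\le M$, which a change of variables preserves trivially. The Schwarz lemma supplies the smallness needed to integrate each vector field. This removes the initial rescaling, the majorant norms and the error analysis of [3, §§2.1–2.2, 5.4].

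2. **The formal step is a Taylor expansion of the Hamilton–Jacobi equation.** This replaces the removal of resonant terms by the Campbell–Baker–Dynkin formula in [3, §3.1].

3. **We expand in frequencies instead of actions.** The homological equation then becomes a single division by a linear form in each Fourier mode. This removes the triangular system of [3, §§3.2–3.4], and with it the need for $(A_3)$.

Frequency coordinates are standard in KAM theory [4]. Gaining smallness from a high order of vanishing is also classical, and occurs in the last lemma of [3]. For passing to the limit by boundedness alone, compare [6]. The analytic tools used below are Cauchy's estimates, the Schwarz lemma and Montel's theorem.

## 2. Proof of Theorem 1

Vectors carry the Euclidean norm and matrices the operator norm. We write $\widehat f_k$, $k\in\mathbb Z^d$, for the Fourier coefficients of $f$ in $\theta$.

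Let $h(I)=I^T\Omega I+O(I^3)$ be real analytic. For Theorem 1 we only need $h=N$. Suppose that $0<r\le1$ and that
$$y=\nabla h(I)$$
maps a bounded neighbourhood of $0\in\mathbb C^d$ biholomorphically onto the ball $|y|<r$. This holds for small $r$ because $\Omega$ is invertible. We use $(y,\theta)$ as noncanonical coordinates and put
$$A_\rho=\{|y|<\rho,\ |\operatorname{Im}\theta|<\rho\},\qquad 0<\rho\le r .$$
The symbols $O(y^m)$ and $O(I^m)$ have the same meaning.

**Lemma.** *Let $n\ge1$ be an integer and let $M\ge1$. Suppose that $H=h+O(I^{n+2})$ satisfies (F) and is holomorphic on $A_r$, and that $|H|\le M$ and $\|h''\|\le M$ there. Put*
$$\delta=\frac r{6n},\qquad r'=r\,\delta^{a/n},$$
*where $a>0$ is a suitable constant depending only on $d$ and $M$. Then there is a holomorphic symplectic map $\phi:A_{r'}\to A_r$ such that*
$$H\circ\phi=N+O(I^{2n+2}).$$
*The map $\phi$ is real, is tangent to the identity, and moves $\theta$ by at most $\delta$.*

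*Proof.* **Step 1: the formal equation.** Write $\Psi(I,\varphi)=(J,\theta)$. Since $\theta=\varphi+O(I)$, we can express $J$ and $\varphi$ formally in terms of $(I,\theta)$. The form
$$(J-I)\cdot d\theta+(\varphi-\theta)\cdot dI$$
has periodic coefficients that vanish at $I=0$. Its differential is $dJ\wedge d\theta-dI\wedge d\varphi=0$. Integration along the rays $t\mapsto(tI,\theta)$ therefore gives a formal primitive $S(I,\theta)=O(I^2)$. Thus $J=I+\partial_\theta S$, and
$$H(I+\partial_\theta S,\theta)=N(I).$$
Only $\partial_\theta S$ enters this equation, so we may subtract the mean and assume $\widehat S_0=0$.

Suppose that $S=O(I^m)$, where $2\le m\le n+1$. Since $\partial_IH=y+O(I^{n+1})$, Taylor's formula gives
$$H+y\cdot\partial_\theta S=N+O(I^{2m}).\tag{1}$$
For $k\ne0$ we have $\widehat H_k=O(y^{n+2})$. So if $m\le n$, then (1) gives $(k\cdot y)\widehat S_k=O(y^{m+2})$ for all $k\neq0$, and hence $S=O(y^{m+1})$. By induction $S=O(y^{n+1})$, and (1) holds with $m=n+1$.

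Let $F$ be the Taylor polynomial of $S$ of degree $2n$ in $y$. Then
$$F=O(y^{n+1}),\qquad \widehat F_0=0,\qquad H+y\cdot\partial_\theta F=N+O(y^{2n+2}).\tag{2}$$

**Step 2: division.** Let $k\neq0$. By (2),
$$P_k=-2\pi i\,(k\cdot y)\,\widehat F_k$$
is the Taylor polynomial of $\widehat H_k$ of degree $2n+1$. It has at most $n$ nonzero homogeneous parts. On $|y|<r$, Cauchy's estimates bound $\widehat H_k$, and hence each of its homogeneous parts, by $Me^{-2\pi|k|r}$. Therefore
$$|\nabla P_k|\le nM\delta^{-1}e^{-2\pi|k|r}\qquad\text{on the ball } |y|<r-\delta .$$
If $y$ is in this ball, so is its orthogonal projection onto the hyperplane $k\cdot y=0$. The projection is a zero of $P_k$ at distance $|k\cdot y|/|k|\le|k\cdot y|$ from $y$. The mean value inequality thus gives
$$|\widehat F_k|\le nM\delta^{-1}e^{-2\pi|k|r}\qquad\text{on } |y|<r-\delta,$$
first off the hyperplane and then, by continuity, on it.

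Choose $C=C(d)\ge2$ with $\sum_k e^{-2\pi|k|t}\le Ct^{-d}$ for $0<t\le1$. Summing the Fourier series shows that $F$ is holomorphic on $A_{r-\delta}$ and bounded there by $CnM\delta^{-d-1}$.

The Hamiltonian vector field $X$ of $F$ is $\dot I=\partial_\theta F$, $\dot\theta=-\partial_IF$. In our coordinates it reads
$$\dot y=h''\,\partial_\theta F=O(y^{n+1}),\qquad \dot\theta=-h''\,\partial_yF=O(y^n).$$
Put $b=d+3+\log_6(CM^2)$. Since $n\le1/\delta$ and $\delta\le1/6$, one more Cauchy estimate gives
$$|\dot y|,\ |\dot\theta|\ \le\ CnM^2\delta^{-d-2}\ \le\ \delta^{-b}\qquad\text{on }A_{r-2\delta}.\tag{3}$$

**Step 3: the flow.** Put $q=\delta^{(b+1)/n}<1$. By (3) and the Schwarz lemma on complex lines through $y=0$,
$$|\dot y|\le q^{n+1}\delta^{-b}=q\delta,\qquad |\dot\theta|\le q^n\delta^{-b}=\delta$$
in the region $|y|<q(r-2\delta)$, $|\operatorname{Im}\theta|<r-2\delta$. A trajectory starting in $A_{q(r-3\delta)}$ therefore exists and stays in this region for $0\le t\le1$. Take $a=b+2$. Since $(1-\frac1{2n})^n\ge\frac12\ge\delta$,
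$$q(r-3\delta)=qr\Big(1-\frac1{2n}\Big)\ge r\,\delta^{a/n}=r'.$$
So the flow $\phi^t$ of $X$ gives a real, holomorphic, symplectic map $\phi=\phi^1:A_{r'}\to A_r$ that moves $\theta$ by at most $\delta$. Each $\phi^t$ is tangent to the identity, because $\dot I=O(I^2)$ and $\dot\theta=O(I)$.

As a derivation, $X$ raises the order of vanishing in $I$ by at least $n$. Hence $X(H-h)$ and $X^2H$ are $O(I^{2n+2})$. Also $Xh=y\cdot\partial_\theta F$. By Taylor's formula and (2),
$$H\circ\phi=H+XH+\int_0^1(1-t)\,(X^2H)\circ\phi^t\,dt=N+O(I^{2n+2}).\qquad\square$$

**Proof of Theorem 1.** Take $h=N$. Choose $r_0$ and $M$ so that the Lemma applies to $H_0=H$ with $n=1$ and $r=r_0$.

After an application of the Lemma, $H\circ\phi$ satisfies (F) with the formal map $\phi^{-1}\circ\Psi$. It is still bounded by $M$, since its values are values of $H$. We can therefore apply the Lemma successively with $n=2^j$, $j=0,1,\dots$, always with the same $M$ and $a$. This gives maps $\phi_j:A_{r_{j+1}}\to A_{r_j}$ and Hamiltonians $H_{j+1}=H_j\circ\phi_j$, where
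$$r_{j+1}=r_j\,\delta_j^{\,a2^{-j}},\qquad \delta_j=\frac{r_j}{6\cdot2^j}.\tag{4}$$

The radii do not shrink to zero. Indeed, put $x_j=1+\log(1/r_j)\ge1$. Then $\log(1/\delta_j)\le(j+2)x_j$, so
$$x_{j+1}\le\big(1+a(j+2)2^{-j}\big)\,x_j .$$
Since $\sum(j+2)2^{-j}<\infty$, the $x_j$ are bounded. Thus $r_j$ decreases to some $r_\infty>0$.

The maps $\Phi_j=\phi_0\circ\dots\circ\phi_{j-1}$ send $A_{r_\infty}$ into $A_{r_0}$ and move $\theta$ by at most $\sum_i\delta_i\le1/3$. Hence the periodic holomorphic functions $\Phi_j-\mathrm{id}$ are uniformly bounded. By Montel's theorem, a subsequence of $(\Phi_j)$ converges locally uniformly, with all derivatives, to a map $\Phi$. This map is real analytic, symplectic and tangent to the identity.

Since $H\circ\Phi_j=N+O(I^{2^j+2})$, the Taylor series of $H\circ\Phi$ is $N$. So $H\circ\Phi=N$ near $\mathcal T$. Finally, $\Phi$ is a local diffeomorphism that fixes the compact set $\mathcal T$ pointwise, so it is a diffeomorphism between neighbourhoods of $\mathcal T$. $\square$

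## 3. Supplement: proof of Theorem 2

We no longer assume that $N$ converges. We run the same iteration, but update $h$ at each step.

**The update.** In the setting of the Lemma, let $h_+(I)=\int_{\mathbb T^d}H(I,\theta)\,d\theta$. Averaging (2) gives $h_+=N+O(I^{2n+2})$, so
$$H\circ\phi=h_++O(I^{2n+2}).$$

Let $G(y)$ be the new frequency $\nabla h_+=h''\,\partial_yh_+$, viewed as a function of the old one. Since $h_+=h+O(I^{n+2})$, we have $G(0)=0$ and $G'-\mathrm{Id}=O(y^n)$. Since $|h_+|\le M$, two Cauchy estimates give
$$\|G'-\mathrm{Id}\|\le2M^2\delta^{-2}\le\delta^{-b}\qquad\text{on } |y|<r-2\delta .$$
As in Step 3, the Schwarz lemma improves this to $\|G'-\mathrm{Id}\|\le\delta$ on $|y|\le r'$.

Put $r_+=r\,\delta^{(a+1)/n}$. Then $r_+\le(1-\delta)r'$, because $(1-\delta)^n\ge5/6\ge\delta$. For $|z|<r_+$, the map $y\mapsto z+y-G(y)$ is a contraction of the ball $|y|\le r'$ into its interior. Hence $\nabla h_+$ maps a neighbourhood of $0$ contained in $\{|y|<r'\}$ biholomorphically onto the ball of radius $r_+$. On that neighbourhood,
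$$\|h_+''\|=\|G'h''\|\le(1+\delta)\,\|h''\|.$$
So the Lemma applies to $(H\circ\phi,\,h_+,\,2n,\,r_+)$ in place of $(H,h,n,r)$, provided that $\|h_+''\|\le M$.

**The iteration.** Start with $h_0=I^T\Omega I$, a small $r_0$, and $M\ge\max(1,\sup_{A_{r_0}}|H|,\,2\|h_0''\|)$. Since $\prod(1+\delta_j)\le e^{1/3}<2$, the bound $\|h_j''\|\le M$ holds at every step. The radii obey (4) with $a+1$ in place of $a$, so again $r_j\ge r_\infty>0$.

Let $V_j$ be the neighbourhood that $\nabla h_j$ maps onto the ball of radius $r_j$. Along a ray from $0$, we have $|\nabla h_j(I)|\le M|I|$ until the ray first leaves $V_j$, and $|\nabla h_j|$ tends to $r_j$ as it leaves. Hence $V_j$ contains the ball $|I|<r_\infty/M$. All the compositions $\Phi_j$ are therefore defined on the fixed domain
$$|I|<r_\infty/M,\qquad|\operatorname{Im}\theta|<r_\infty .$$
As in Section 2, Montel's theorem gives an analytic map $\Phi$ such that $N$ is the Taylor series of the analytic function $H\circ\Phi$. Thus $N$ converges. $\square$
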